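# A short proof of the Bernal–Ordóñez criterion for maximal dense-lineability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-paragraph proof of the maximal dense-lineability criterion of Bernal-González and Ordóñez Cabrera. A single linear map gives all three parts of the criterion. The proof needs no rescaling, no transfinite recursion, no verification of linear independence and no construction of a base for the topology. It also shows that the disjointness hypothesis of the criterion is unnecessary. We then give a direct proof of the spaceability criterion from the same paper, without basic sequences and with two hypotheses removed.

## 1. The criterion and its known proofs

Vector spaces are over $\mathbb K=\mathbb R$ or $\mathbb C$, and "subspace" means linear subspace. Topological vector spaces need not be Hausdorff unless we say so. A subset $A$ of a topological vector space $X$ is

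- *$\alpha$-lineable* if $A\cup\{0\}$ contains a subspace of dimension $\alpha$;
- *dense-lineable* if $A\cup\{0\}$ contains a dense subspace;
- *spaceable* if $A\cup\{0\}$ contains a closed infinite-dimensional subspace.

The terms *maximal lineable* and *maximal dense-lineable* mean that the subspace in question can be taken of dimension $\dim X$.

The main theorem of [3] is the following.

**Theorem A** (Bernal-González and Ordóñez Cabrera [3, Theorem 2.3]). *Let $X$ be a topological vector space. Let $A,B\subset X$, where $A+B\subset A$ and $B$ is dense-lineable.*

*(a) If $A$ is $\alpha$-lineable and $X$ has an open base of cardinality at most $\alpha$, then $A$ is dense-lineable. If also $A\cap B=\emptyset$, then $A\cup\{0\}$ contains a dense subspace of dimension $\alpha$.*

*(b) If $X$ is metrizable and separable, $\alpha$ is infinite, $A$ is $\alpha$-lineable and $A\cap B=\emptyset$, then $A\cup\{0\}$ contains a dense subspace of dimension $\alpha$.*

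*(c) Suppose that $0$ has a fundamental system of neighborhoods of cardinality at most $\dim X$, or that $X$ is metrizable. If $A$ is maximal lineable and $A\cap B=\emptyset$, then $A$ is maximal dense-lineable.*

It extends criteria of Aron, García-Pacheco, Pérez-García and Seoane-Sepúlveda [1] and of Bernal-González [2].

### Previous proofs

Let $V\subset A\cup\{0\}$ be a subspace of dimension $\alpha$, and let $W\subset B\cup\{0\}$ be a dense subspace. I know of two methods in the literature.

**Small perturbations.** The proof in [3] chooses a vector of $W$ in each basic open set and maps a basis of $V$ onto the family of these sets. It then shrinks each basis vector until adding it to the corresponding vector of $W$ does not leave the open set. A separate argument, using $A\cap B=\emptyset$, shows that these sums are linearly independent. The later refinements by Calderón-Moreno, Gerlach-Mena and Prado-Bassas [4, Theorem 2.3] and by Raposo and Ribeiro [7, Theorem 4.1] follow the same scheme.

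**Transfinite recursion.** Leonetti, Russo and Somaglia [6, Lemma 3.1], extending [3, Theorem 2.5], treat the complement of a subspace $Y$. They well-order a base and choose in each basic open set a vector outside the span of $Y$ and the earlier choices. Emerick and Belmonte [5, Lemma 2.1] also control the dimension. When $A\cap B=\emptyset$, their lemma, applied to $Y=W$ inside $V+W$, gives another route to (a).

With either method, part (c) needs a further argument to produce an open base of cardinality at most $\dim X$. One builds it from finite combinations of a Hamel basis with coefficients in a countable dense subset of $\mathbb K$, checks that it is a base, and counts it. See [3], and [5, Theorem 3.3] for the first-countable case.

### What is new

The main contribution is the proof in Section 2. It keeps the idea, found in [1, 2, 3], of modifying vectors of $V$ by vectors of $W$. The three technical steps of [3] disappear, for the following reasons.

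1. Every coset of $W$ is already dense, so no vector has to be made small.
2. We can leave $\alpha$ basis vectors unchanged, so no independence has to be proved. This also removes the hypothesis $A\cap B=\emptyset$.
3. A subspace is dense once its closure contains a spanning set, so no base has to be built for (c).

Some basis vectors are also left unchanged in [7], but the dimension is still obtained there from disjointness and an independence argument.

Section 2 is the complete proof of Theorem A. Sections 3 and 4 are supplements. They recover the refinements in [4, 7], examine the remaining hypotheses, and simplify and strengthen the spaceability criterion [3, Theorem 3.2].

## 2. The proof

**Theorem 1.** *Let $X$ be a topological vector space and $\alpha$ an infinite cardinal. Suppose that $X$ has a subset $H$ with dense span and a fundamental system $\mathcal U$ of neighborhoods of $0$, with $|H|\le\alpha$ and $|\mathcal U|\le\alpha$. If $A$ is $\alpha$-lineable, $B$ is dense-lineable and $A+B\subset A$, then $A\cup\{0\}$ contains a dense subspace of dimension $\alpha$.*

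**Proof.** Take a subspace $V\subset A\cup\{0\}$ of dimension $\alpha$ and a dense subspace $W\subset B\cup\{0\}$. Since $|H\times\mathcal U|+\alpha=\alpha$, we can index a basis $(e_i)$ of $V$ by a disjoint union $(H\times\mathcal U)\sqcup J$ with $|J|=\alpha$. Every coset of $W$ is dense, so we can define a linear map $T:V\to X$ by choosing
$$
Te_{(h,U)}\in (e_{(h,U)}+W)\cap(h+U),\qquad Te_j=e_j\quad (j\in J).
$$
Put $D=T(V)$.

- The closure of $D$ is a subspace containing $H$, so $D$ is dense.
- $D$ is a linear image of $V$ and contains every $e_j$ with $j\in J$, so $\dim D=\alpha$.
- We have $Tv-v\in W$ for each basis vector $v$, hence for all $v\in V$. Thus $v\neq0$ gives $Tv\in v+W\subset A+(B\cup\{0\})\subset A$, so $D\subset A\cup\{0\}$. ∎

**Proof of Theorem A, without the hypothesis $A\cap B=\emptyset$.** In (c), put $\alpha=\dim X$. When $\alpha$ is infinite, each part is an instance of Theorem 1.

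- For (a), let $H$ consist of one point from each nonempty member of the base, and let $\mathcal U$ consist of the members containing $0$.
- For (b), do the same with a countable base.
- For (c), let $H$ be a Hamel basis of $X$. Let $\mathcal U$ be the given system or, in the metrizable case, the balls of radius $1/n$ about $0$.

Finite $\alpha$ occurs only in degenerate cases. In (c) it forces $A\cup\{0\}=X$. In (a) it gives a smallest neighborhood $N$ of $0$. Then $N\subset n^{-1}N$ for all $n\ge1$, so $X=\bigcup_n nN\subset N$. The topology is therefore indiscrete, and any $\alpha$-dimensional subspace in $A\cup\{0\}$ is already dense. ∎

### Comparison

| Task | Proof in [3] | Route through [5, 6] | Present proof |
|---|---|---|---|
| Reach an open set | Choose a vector of $W$, then a small scalar | Transfinite recursion, avoiding a proper subspace | Choose a point of a coset |
| Obtain dimension $\alpha$ | Independence argument using $A\cap B=\emptyset$ | Codimension count at every stage | Immediate from the unchanged vectors |
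| Obtain (c) | Construct and count a base | Construct and count a base | Take $H$ to be a Hamel basis |

The proof of Theorem 1 also uses less structure. Its only topological inputs are that translations are homeomorphisms and that the closure of a subspace is a subspace. It therefore holds verbatim over any topological field, including a discrete one.

The key step of each earlier method fails in that generality. In the product space $\mathbb F_2^{\mathbb N}$, the set $\{x:x_1=0\}$ is a neighborhood of $0$ containing no nonzero multiple of $(1,0,0,\dots)$. It is also a proper subspace with nonempty interior.

## 3. Complements

### The pointwise and infinite refinements

The same map gives many dense subspaces through a prescribed one.

**Corollary 2.** *Assume the hypotheses of Theorem 1, and also $A\cap B=\emptyset$. Let $F\subset V\subset A\cup\{0\}$ be subspaces with $\dim V=\dim(V/F)=\alpha$. Then there are dense $\alpha$-dimensional subspaces $D_\lambda\subset A\cup\{0\}$, for $\lambda<\alpha$, such that $D_\lambda\cap D_\mu=F$ whenever $\lambda\ne\mu$.*

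**Proof.** Fix a dense subspace $W\subset B\cup\{0\}$. Write $V=F\oplus\bigoplus_{\lambda<\alpha}V_\lambda$ with $\dim V_\lambda=\alpha$. Let $T$ be the identity on $F$, and define it on each $V_\lambda$ as in Theorem 1.

Then each $T(V_\lambda)$ is dense. Moreover $Tv\in v+W$ for all $v\in V$, so $T(V)\subset A\cup\{0\}$ and $\ker T\subset V\cap W=\{0\}$. Since $T$ is injective and fixes $F$, the spaces $D_\lambda=T(F\oplus V_\lambda)$ have the required dimensions and intersections. ∎

Taking $F=\mathbb Kx$ recovers [4, Theorem 2.3] and [7, Theorem 4.1]: every $x$ that lies in an $\alpha$-dimensional subspace of $A\cup\{0\}$ lies in infinitely many dense ones, any two of which meet exactly in $\mathbb Kx$. That there are $\alpha$ of them also follows by combining [7] with [5, Theorem 3.2].

### The remaining cardinality hypotheses

The hypothesis on $H$ in Theorem 1 is necessary, since a basis of $D$ is such a set. The hypothesis on $\mathcal U$ cannot be omitted either.

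**Example 3.** *There is a Hausdorff locally convex space $X$ of dimension $\aleph_0$ with a dense subspace $W$ such that $A=X\setminus W$ is maximal lineable but not dense-lineable.* Note that $A+W\subset A$ and $A\cap W=\emptyset$.

**Proof.** Let $X$ be a vector space of dimension $\aleph_0$, and let $W$ be a subspace of infinite dimension and infinite codimension. Then $X\setminus W$ is maximal lineable.

Let $\mathcal C$ be the set of subspaces $C$ with $C\cap W=\{0\}$. Each is spanned by a sequence, so $\mathcal C\sqcup(X\setminus W)$ has cardinality $\mathfrak c$. The algebraic dual $W^*\cong\mathbb K^{\mathbb N}$ has dimension $\mathfrak c$, so it has a basis $(\varphi_t)$ indexed by this set. Extend each $\varphi_t$ to a linear functional $\psi_t$ on $X$ so that
$$
\psi_C|_C=0\quad(C\in\mathcal C),\qquad \psi_x(x)=1\quad(x\in X\setminus W).
$$

These functionals separate points. Give $X$ the weak topology they generate. Its continuous linear functionals are the linear combinations of the $\psi_t$ [8, Theorem 3.10]. Since the $\varphi_t$ are independent, no nontrivial combination vanishes on $W$. So $W$ is dense by the Hahn–Banach theorem. However, each $C\in\mathcal C$ lies in the closed hyperplane $\ker\psi_C$, and so is not dense. ∎

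## 4. The spaceability criterion

For a vector-valued function $f$ on a set $\Omega$, put $\sigma(f)=\{x\in\Omega:f(x)\ne0\}$. We keep the numbering of the hypotheses in [3, Theorem 3.2].

**Theorem 4.** *Let $Z$ be a Hausdorff topological vector space, and let $X$ be a metrizable topological vector space of functions $\Omega\to Z$, with pointwise operations. Let $S\subset X$ be nonempty, and let $\Phi:\mathcal P(\Omega)\to\mathcal P(\Omega)$ satisfy $\Phi(E)\supset E$ for all $E$. Assume the following.*

*(i) If $g_k\to g$ in $X$, then a subsequence converges to $g$ pointwise.*

*(iii) If $f\in S$ and $c\in\mathbb K$, then $cf\in S$.*

*(iv) If $f,g\in X$, $f+g\in S$ and $\Phi(\sigma(f))\cap\sigma(g)=\emptyset$, then $f\in S$.*

*(v) There are $f_1,f_2,\ldots\in X\setminus S$ with $\Phi(\sigma(f_m))\cap\sigma(f_n)=\emptyset$ whenever $m\ne n$.*

*Then $X\setminus S$ is spaceable.*

In [3] it is also assumed that $X$ is complete and that its F-norm satisfies

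(ii) $\|f+g\|\ge C\|f\|$ whenever $\sigma(f)\cap\sigma(g)=\emptyset$, for a fixed $C>0$.

These assumptions are used to show, by Nikolskii's theorem, that $(f_n)$ is a basic sequence. Elements of its closed span are then expanded in series. We instead define a closed subspace directly by pointwise conditions. Passing to pointwise limits on disjoint supports is a familiar device in concrete spaceability proofs; see, for example, [4, Theorem 3.2].

**Proof.** Put $\Omega_n=\sigma(f_n)$ for $n\ge1$. These sets are pairwise disjoint by (v). They are nonempty because $0\in S$ by (iii). Put $\Omega_0=\Omega\setminus\bigcup_{n\ge1}\Omega_n$, and define
$$
M=\{f\in X:\ f|_{\Omega_0}=0,\ \text{ and }\ f|_{\Omega_n}\in\mathbb K\,f_n|_{\Omega_n}\text{ for all }n\ge1\}.
$$
This subspace contains the linearly independent functions $f_n$. Points and lines are closed in a Hausdorff topological vector space [8, Theorem 1.21], in particular in any power of $Z$. So the conditions defining $M$ are preserved under pointwise limits, and $M$ is closed by (i).

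Let $0\ne f\in M$. Then $f=cf_n$ on $\Omega_n$ for some $n\ge1$ and $c\ne0$. The function $f-cf_n$ vanishes on $\Omega_0\cup\Omega_n$. By (v), its support is therefore disjoint from $\Phi(\Omega_n)=\Phi(\sigma(cf_n))$. If $f\in S$, then (iv) gives $cf_n\in S$, and (iii) gives $f_n\in S$, contrary to (v). Hence $M\setminus\{0\}\subset X\setminus S$. ∎

**Remark.** The assumption that $Z$ is Hausdorff is implicit in [3], whose proof uses uniqueness of limits in $Z$. It cannot be dropped. Give $Z=\mathbb K\times(\ell_2/c_{00})$ the indiscrete topology, where $c_{00}$ is the space of finitely supported sequences. Identify $x\in X=\ell_2$ with the function $n\mapsto(x_n,\,x+c_{00})$ on $\mathbb N$. Elements of $c_{00}$ keep their usual supports, and all other elements have support $\mathbb N$.

Conditions (i)–(v) then hold with $\Phi(E)=E$, $S=\{0\}\cup(\ell_2\setminus c_{00})$ and the unit vectors as the $f_n$. But $X\setminus S=c_{00}\setminus\{0\}$ is not spaceable, by Baire's theorem.

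## References

Theorem numbers refer to the arXiv versions where these are listed.

[1] R. M. Aron, F. J. García-Pacheco, D. Pérez-García and J. B. Seoane-Sepúlveda, *On dense-lineability of sets of functions on* $\mathbb R$, Topology 48 (2009), 149–156.

[2] L. Bernal-González, *Algebraic genericity of strict-order integrability*, Studia Math. 199 (2010), 279–293.

[3] L. Bernal-González and M. Ordóñez Cabrera, *Lineability criteria, with applications*, J. Funct. Anal. 266 (2014), 3997–4025; arXiv:1309.3656.

[4] M. C. Calderón-Moreno, P. J. Gerlach-Mena and J. A. Prado-Bassas, *Infinite pointwise lineability: general criteria and applications*, arXiv:2307.10671.

[5] P. Emerick and L. A. Belmonte, *Infinite lineability: on the abundance of dense subspaces*, arXiv:2401.00382.

[6] P. Leonetti, T. Russo and J. Somaglia, *Dense lineability and spaceability in certain subsets of* $\ell_\infty$, arXiv:2203.08662.

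[7] A. Raposo Jr. and G. Ribeiro, *Pointwise linear separation property and infinite pointwise dense lineability*, arXiv:2311.09110.

[8] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
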